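\documentclass[11pt]{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
{\theorembodyfont{\rmfamily}
\newtheorem{Rem}[Thm]{Remark}
}
\renewcommand{\phi}{\varphi}
\newcommand{\proof}{\par\medskip\rm\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\begin{document}

\title{{\bf Infinite Coxeter groups which occur as Weyl groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tits showed that a finite Coxeter group is the Weyl group of a Tits system if and only if it has no
parabolic subgroup of type $H_3$. We prove the same criterion for infinite Coxeter groups, leaving
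aside one family of diagrams with two commuting non-crystallographic edges. This settles the
problem for all Coxeter groups of rank at most $4$, for those whose finite parabolic subgroups have rank at
most $3$, and for those with only one non-crystallographic edge. The new groups act strongly transitively
on buildings in which Kac--Moody residues are combined with free generalized polygons.
\end{abstract}

\section*{Introduction}

We ask which Coxeter systems $(W,S)$ are the types of Tits systems or, equivalently, of thick buildings
with a strongly transitive group. Throughout, $S$ is finite and $m(s,t)$ is the order of $st$.
We call an edge of the Coxeter diagram \emph{wild} if its label is $5$ or a finite number $\geq 7$.
A \emph{dumbbell} is a connected full subdiagram which contains two wild edges that commute with each other,
and in which all other labels are $2$, $3$, $4$ or $6$.

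\medskip\noindent\textbf{Theorem A}
{\em Let $(W,S)$ be a Coxeter system whose diagram contains no dumbbell. Then there is a Tits system of type
$(W,S)$ if and only if the diagram has no subdiagram of type $H_3$.}

\medskip
A dumbbell has at least five nodes, and four of them generate a finite group. Hence Theorem A applies
if $|S|\leq 4$, if there is at most one wild edge, or if all finite parabolic subgroups have rank
at most $3$. The last case includes the finitely generated discrete reflection groups of the hyperbolic plane and of hyperbolic $3$-space.

For finite $W$ the criterion is due to Tits \cite{T1}, who excluded $H_3$ and obtained the
dihedral groups by a free construction. Tent \cite{Te} later found strongly transitive polygons by
amalgamation. Kac--Moody groups realize all diagrams without wild edges \cite{T3}, and
twisted Kac--Moody groups realize some diagrams with the label $8$ \cite{He}. Covering constructions turn
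finite labels into $\infty$ \cite{Da}. To our knowledge, the literature contains no Tits system
whose diagram is connected, has rank at least $3$, and has only finite labels, one of them outside
$\{2,3,4,6,8\}$. Thick buildings of such types were constructed by Ronan \cite{R1} and
Ronan--Tits \cite{RT}, but these constructions do not provide strongly transitive groups.

We obtain strong transitivity in its most demanding form, for the complete apartment system. This is the
condition which Kramer and Schillewaert \cite{KS} studied for Euclidean buildings that need not be locally finite.
Theorem A follows from the next result.

\medskip\noindent\textbf{Theorem B}
{\em Let $(W,S)$ be a Coxeter system with no subdiagram of type $H_3$. Assume that
\begin{itemize}
\item[\rm(a)] the diagram contains no dumbbell, or
\item[\rm(b)] the diagram has no subdiagram of type $A_3$ or $B_3$.
\end{itemize}
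Then there is a thick building $X$ of type $(W,S)$ whose type-preserving automorphism group is
strongly transitive for the complete apartment system. In case {\rm(a)} we can arrange that every residue of $X$ whose
labels lie in $\{2,3,4,6\}$ is a split Kac--Moody building over an algebraically closed field.}

\medskip
Case (b) is the easy one; it shows for example that every even Coxeter group is a Weyl group. In case (a) the building
cannot be constructed freely, since residues of type $A_3$ or $\widetilde E_8$, say, are forced to be algebraic.
We record the algebraic structure in a \emph{connection}, which is flat on the crystallographic residues and only partly flat
on the wild ones. The point is to require just enough flatness that any two apartments become isomorphic
(\ref{Apartments}), while buildings with connections can still be amalgamated (\ref{Completion}).
The induction on the distance from a chamber in \ref{Completion} follows the idea of \cite{R1,RT}. The final passage
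from amalgamation to homogeneity is the method of Fra\"\i ss\'e and J\'onsson \cite{Jo}.

\section{The setting.}

Buildings are chamber systems with a Weyl distance $\delta$, as in \cite{AB,R2}, and need not be thick.
\emph{Isometries} preserve $\delta$ and need not be onto. The complete apartment system of $X$ consists of the images of all isometries
$W\to X$. A map between buildings of the same type which takes distinct $s$-adjacent chambers to distinct $s$-adjacent chambers, for all $s$,
is an isometry.

A subset $D\subseteq S$ is \emph{spherical} if $W_D$ is finite, and then $w_D$ is the longest element of $W_D$.
We write $w<ws$ if $\ell(w)<\ell(ws)$. The set $D(w)=\{s\in S\mid ws<w\}$ is spherical, and $w=vw_{D(w)}$, where $v$
is the shortest element of $wW_{D(w)}$.

\begin{Fact}\label{Facts}
We use the following results; see \cite{T2} or \cite[Theorems 4.2 and 4.3]{R2} for the first two and \cite{T1} for the third.

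(i) Let $Z$ be a connected chamber system over $S$ whose $\{s,t\}$-residues are generalized $m(s,t)$-gons. Suppose that there is
a chamber $c$ such that the types of any two galleries of reduced type from $c$ to a common chamber represent the same element of $W$. Then $Z$ is a building.

(ii) A closed gallery in a building can be contracted by homotopies within residues of rank at most $2$.

(iii) Let $m\geq3$ and let $\kappa$ be an infinite cardinal. A connected bipartite graph of girth at least $2m$ with at most $\kappa$ vertices
is a subgraph of a generalized $m$-gon in which every vertex has valency $\kappa$.
\end{Fact}
For (iii) one repeats two steps countably often: attach $\kappa$ new edges at every vertex, and join any two vertices at distance $m+1$ by a new path of length $m-1$.

\emph{Until the proof of Theorem A we assume that there is no subdiagram of type $H_3$.}
We call $J\subseteq S$ \emph{tame} if $m(s,t)\in\{1,2,3,4,6\}$ for all $s,t\in J$. By the classification of finite
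Coxeter groups, each component of a spherical set $D$ is tame or a wild edge. Let $D_*$ be the union of the wild components, and put
\[
D_0=D\setminus D_*,\qquad S_D=\{k\in S\mid \{k,s\}\text{ is tame for all }s\in D\}.
\]

\step{The groups $P_D$.}
All fields are algebraically closed of characteristic $0$. We fix a generalized Cartan matrix $(a_{st})$
with $a_{st}a_{ts}=4\cos^2(\pi/m(s,t))$ if $\{s,t\}$ is tame, and with $a_{st}=0$ otherwise.
Let $\Lambda$ be the free abelian group with basis $\{\omega_k,\mu_k\mid k\in S\}$. Put
\[
\alpha_k=\mu_k+\sum_{s\in S}a_{sk}\omega_s,
\]
and let $\alpha_s^\vee:\Lambda\to\mathbb Z$ be the coefficient of $\omega_s$. Let $\fg$ be the Kac--Moody algebra of this root
datum over a field $K$, defined by the Serre relations. We write $s\lambda=\lambda-\alpha_s^\vee(\lambda)\alpha_s$. For tame $J$ this defines an action of $W_J$ on $\Lambda$.
Recall that the support $\supp\beta\subseteq S$ of a root $\beta$ of $\fg$ is connected.

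For spherical $D$, the set $O(D)$ of \emph{coordinates} consists of
\begin{itemize}
\item the $\omega_k$ with $k\notin D_*$ and the $\mu_k$ with $k\in S_D$,
\item the positive roots of $\fg$ whose support is tame, lies in $S_D$ and commutes with $D_*$.
\end{itemize}
If $D\neq\varnothing$, then $O(D)$ is the intersection of the sets $O(s,t)=O(\{s,t\})$ with $s,t\in D$.
If $\{s,t\}$ is tame, then $O(s,t)=O(s)\cap O(t)$. If $\{s,t\}$ is wild, then
\begin{equation}\label{Missing}
\begin{minipage}{0.85\textwidth}
$(O(s)\cap O(t))\setminus O(s,t)$ consists of $\omega_s$, $\omega_t$ and the positive roots whose support is tame, lies in $S_{\{s,t\}}$ and does not commute with $\{s,t\}$.
\end{minipage}
\end{equation}

Let $\Lambda_D$ be the lattice spanned by the $\omega_k$ and $\mu_k$ in $O(D)$. It contains all roots in $O(D)$.
Let $M_D$ be the reductive group over $K$ with maximal torus $T_D=\mathrm{Hom}(\Lambda_D,K^*)$ and with simple roots and coroots
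$\alpha_s,\alpha_s^\vee$ for $s\in D_0$.
If $\beta\in O(D)$ is a root and $s\in D_0$, then every positive root supported in $\supp\beta\cup\{s\}$ lies in $O(D)$.
Hence the root spaces of the positive roots outside $O(D)$ span an ideal in the parabolic subalgebra of type $D_0$. Dividing the nilradical by
this ideal and completing, we obtain a pro-nilpotent Lie algebra $\mathfrak u_D=\prod\fg_\beta$, where $\beta$ runs over the roots in $O(D)$ which are
not supported in $D_0$. The group $M_D$ acts on it, and we put
\[
P_D=M_D\ltimes\exp(\mathfrak u_D),\qquad B_D=T_D\ltimes\exp\Big(\prod_{\beta\in O(D)}\fg_\beta\Big)\subseteq P_D .
\]
Then $P_D/B_D$ is the spherical building of $M_D$, of type $D_0$. These groups are functorial in $K$.
We abbreviate $P_s=P_{\{s\}}$, $P_{st}=P_{\{s,t\}}$ and so on, and $B=B_\varnothing=P_\varnothing$, $T=T_\varnothing$.

For $F\subseteq D$ there is a homomorphism $P_F\to P_D$. It is the restriction map on the torus, it is the identity on the root
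spaces $\fg_{\pm\beta}$ of $P_F$ with $\beta\in O(D)$, and it kills all other root spaces. For $s\in F_0\cap D_*$ it kills the copy of $\mathrm{SL}_2$
belonging to $s$. This is consistent, because $\alpha_s^\vee$ vanishes on $\Lambda_D$ and $s$ commutes with the supports of all roots in $O(D)$.
These homomorphisms are compatible with composition, and we omit them from the notation. The induced map $P_F/B_F\to P_D/B_D$ is the projection
to the factor of type $F\cap D_0$, followed by the inclusion of a residue.
Let $n_s\in P_s$ be the usual representative of $s$ given by the Chevalley generators. In $P_{st}$ the elements $n_s,n_t$ satisfy the braid relation; if $\{s,t\}$ is wild, both are trivial there.

The coordinates of an element $b=\tau\exp(\sum x_\beta)$ of $B_D$ are the values $\omega_k(\tau),\mu_k(\tau)\in K^*$ and $x_\beta\in\fg_\beta$.
They are indexed by $O(D)$ and may be prescribed arbitrarily, and $B_F\to B_D$ forgets coordinates.
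We use the topology in which a sequence converges if each coordinate is eventually constant.

For tame $J$, let $\Omega_J$ be the split Kac--Moody building over $K$ of the matrix $(a_{st})_{s,t\in J}$, with standard apartment $\{c_v\mid v\in W_J\}$.
If $D\subseteq J$ is spherical, then $P_D$ maps onto a parabolic subgroup of the corresponding complete adjoint Kac--Moody group, by killing
the root spaces which are not supported in $J$. So the groups $P_D$ act on $\Omega_J$, compatibly with each other.

\begin{Fact}\label{KM}
The following properties are standard; see \cite[Chapter VI]{Ku} for $K=\mathbb C$ and \cite[Chapter 8]{Ma} in general. Let $s\in J$ and $v\in W_J$.

(i) The map $gB_s\mapsto gc_1$ is a bijection from $P_s/B_s$ onto the $s$-panel of $c_1$, and $n_sc_v=c_{sv}$.

(ii) An element of $B$ fixes $c_v$ if and only if its coordinates vanish at all positive roots $\beta$ with $\supp\beta\subseteq J$ and $v^{-1}\beta<0$.

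(iii) If $\beta=v\alpha_s>0$, then $\exp\fg_\beta$ is transitive on the chambers other than $c_v$ in the $s$-panel of $c_v$.

(iv) For $I\subseteq J$, the $I$-residue of $c_1$ in $\Omega_J$ is $\Omega_I$, with its actions and its standard apartment.
\end{Fact}

\step{Connections.}
A \emph{$K$-connection} on a building $X$ of type $(W,S)$ assigns to any two chambers $x,y$ of an $s$-panel an element $\gamma_s(x,y)\in P_s$,
subject to two conditions.
\begin{itemize}
\item[(C1)] $\gamma_s(x,y)\gamma_s(y,z)=\gamma_s(x,z)$, and $\gamma_s(x,y)\in B_s$ only if $x=y$.
\item[(C2)] If $\{s,t\}$ is spherical, then the product along any closed $\{s,t\}$-gallery is trivial in $P_{st}$.
\end{itemize}
Thus $y\mapsto\gamma_s(x,y)B_s$ embeds the $s$-panel of $x$ in the projective line $P_s/B_s$. The connection is \emph{full} if all these maps are onto. In this case $X$ is thick.
To \emph{regauge} by a map $b:X\to B$ means to replace $\gamma_s(x,y)$ by $b(x)^{-1}\gamma_s(x,y)b(y)$.
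The \emph{standard connection} on the thin building $W$ is given by $\gamma_s(w,ws)=n_s$ for $w<ws$.

By \ref{Facts}(ii), if $D$ is spherical, the product along a $D$-gallery from $x$ to $y$ is an element $\gamma_D(x,y)\in P_D$ which does not depend on the gallery.
In the same way a $J$-gallery from $x$ to $y$, for tame $J$, yields a well-defined automorphism $\gamma^J(x,y)$ of $\Omega_J$. By (C1) the map
\begin{equation}\label{Develop}
y\longmapsto\gamma^J(x,y)c_1
\end{equation}
is an isometry from the $J$-residue of $x$ to $\Omega_J$. It is onto if the connection is full.

\section{The proofs.}

Our first aim is to show that a connection is standard along every apartment. We need two lemmas about roots.
The first one uses the root criterion which underlies the dominance order of Brink and Howlett \cite{BH}.

\begin{Lem}\label{Descent}
If $\{s,t\}$ is wild and $D(w)=\{s,t\}$, then $D(ws)=\{t\}$.

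\proof
We use the usual geometric representation of $W$, with unit simple roots $e_r$.
Clearly $t\in D(ws)$ and $s\notin D(ws)$. Suppose that $r\in D(ws)\setminus\{t\}$. Then $w$ makes the positive root $se_r$ negative.
Since $r\notin D(w)$, we have $m(r,s)\geq3$. The positive root $te_s$ is also made negative by $w$. With $a=2\cos(\pi/m(s,t))$ we have
\[
(se_r,te_s)=(e_r,ste_s)=-(a^2-1)\cos\frac\pi{m(r,s)}-a\cos\frac\pi{m(r,t)} .
\]
If $m(s,t)\geq7$, then $a^2-1>2$. If $m(s,t)=5$, then $a^2-1=a>\sqrt2$, and since there is no $H_3$ we have $m(r,s)\geq4$ or $m(r,t)\geq3$.
In all cases $(se_r,te_s)<-1$. Hence infinitely many roots are nonnegative combinations of $se_r$ and $te_s$. All of them are made negative by $w$, which is impossible.
\qed
\end{Lem}

We define a $2$-complex $\Theta$. Its vertices are the pairs $(w,\beta)$, where $w\in W$ and $\beta$ is a positive imaginary root of $\fg$ with tame support.
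If $\beta\in O(s)$, then an edge of type $s$ joins $(w,\beta)$ to $(ws,s\beta)$. If $\{s,t\}$ is a spherical pair and $\beta\in O(s,t)$, then the edges of types $s$ and $t$
form a cycle of length $2m(s,t)$ through $(w,\beta)$, and we fill it with a $2$-cell.

\begin{Lem}\label{Theta}
Every component of $\Theta$ is simply connected.

\proof
For $J\subseteq S$, the Cayley graph of $W_J$ with its braid cycles filled in is simply connected. We call it the Cayley complex of $W_J$.

Let $\Theta_0\subseteq\Theta$ be the subcomplex spanned by the vertices $(w,\beta)$ with $\alpha_s^\vee(\beta)\leq0$ for all $s\in S$. The root $\beta$ is constant along the edges of $\Theta_0$.
Given such a vertex, put $F=\{s\mid\beta\in O(s),\ s\beta=\beta\}$. We claim that $\beta\in O(s,t)$ for every spherical pair in $F$. This is clear for tame pairs.
For a wild pair we have $\supp\beta\subseteq S_{\{s,t\}}$, so $s,t\notin\supp\beta$. Then $\alpha_s^\vee(\beta)=\alpha_t^\vee(\beta)=0$ shows that $\supp\beta$ commutes with $s$ and $t$.
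This proves the claim. Hence the component of $(w,\beta)$ in $\Theta_0$ is a copy of the Cayley complex of $W_F$.

Now let $p=(w,\beta)$ be any vertex and let $J\supseteq\supp\beta$ be tame. The vertices $(wv,v^{-1}\beta)$ with $v\in W_J$ span a copy $\Theta_J(p)$ of the Cayley complex of $W_J$.
The orbit $W_J\beta$ contains exactly one root on which all $\alpha_s^\vee$ are nonpositive, and its stabilizer is generated by simple reflections \cite[Propositions 3.12 and 5.2]{Ka}.
So $\Theta_J(p)\cap\Theta_0$ is nonempty and connected. Choose a path $\pi_p$ from $p$ to $\Theta_0$ inside $\Theta_{\supp\beta}(p)$.

If $e$ is an edge of type $s$ from $p$ to $q$, then $J=\supp\beta\cup\{s\}$ is tame and the path $\pi_p^{-1}e\pi_q$ lies in $\Theta_J(p)$.
It is therefore homotopic, with fixed ends, to a path in $\Theta_0$. Thus every loop in $\Theta$ is freely homotopic to a loop in $\Theta_0$, where it can be contracted.
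\qed
\end{Lem}

\begin{Lem}\label{Apartments}
Every $K$-connection on the thin building $W$ can be regauged to the standard connection.

\proof
We treat the real roots, the torus and the imaginary roots in turn.

\step{Step 1. The real roots.}
Fix $w\in W$. For tame $J$ we have the isometry $\phi_J:W_J\to\Omega_J$, $\phi_J(v)=\gamma^J(w,wv)c_1$. Regauging by $b$ replaces $\phi_J$ by $b(w)^{-1}\phi_J$.
We show that $b(w)$ can be chosen so that $\phi_J(v)=c_v$ for all $J$ and $v$.

We go through the tame sets in order of increasing size. When we reach $J$, the set $C=\{v\in W_J\mid\phi_J(v)=c_v\}$ is convex, and by \ref{KM}(iv) it contains $W_I$ for all $I\subsetneq J$.
If $C\neq W_J$, choose $v\in C$ and $s\in J$ with $vs\notin C$. By convexity $C$ lies in the half-apartment $\{u\mid u^{-1}\beta>0\}$, where $\beta=v\alpha_s$.
In particular $\beta>0$. The reflection in $\beta$ is not in $C$, so $\supp\beta=J$. We make the choice so that $\beta$ has minimal height.
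By \ref{KM}(ii) and (iii), regauging at $w$ by a suitable element of $\exp\fg_\beta$ replaces $C$ by a set containing $C\cup\{vs\}$.
This does not change $\phi_I$ for the sets $I$ treated earlier, since they do not contain $J$.

We repeat this as long as $C\neq W_J$. No root is used twice. So if the process does not stop, the heights tend to infinity and the product of the corrections converges.
By the minimality of the heights, the union of the sets $C$ is $W_J$. Chamber stabilizers are closed by \ref{KM}(ii), so in the limit $\phi_J(v)=c_v$ for all $v$.

Having done this at every $w$, we have $\gamma_s(w,ws)c_v=c_{sv}$ whenever $J$ is tame, $s\in J$ and $v\in W_J$.
Every root in $O(s)$ is supported in a tame set containing $s$. By \ref{KM}(i) and (ii), the element $n_s^{-1}\gamma_s(w,ws)$ therefore lies in $B_s$, and its coordinates at all real roots vanish.

Let $V_D\subseteq B_D$ consist of the elements whose only nontrivial coordinates are at imaginary roots. The Weyl group of $\fg$ permutes the positive imaginary roots, so a sum of two of them is never a real root.
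Hence $V_D$ is a subgroup of $\exp(\mathfrak u_D)$. It is normalized by $T_D$ and by the $n_s$ with $s\in D$. For $s\in D(y)$ we may now write
\[
\gamma_s(ys,y)=n_s\,\tau_s(y)\,v_s(y),\qquad\tau_s(y)\in T_s,\quad v_s(y)\in V_s .
\]

\step{Step 2. The torus.}
We make all $\tau_s(y)$ trivial by regauging with values in $T$. Suppose that this has been done for $\ell(y)<n$, and let $\ell(y)=n$.
For $s,t\in D(y)$ we read (C2) modulo $V_{st}$ along the cycle $yW_{\{s,t\}}$. By the braid relation it says that $\tau_s(y)=\tau_t(y)$ in $T_{st}$.
By \eqref{Missing}, these two elements agree in all their common coordinates, except possibly in $\omega_s$ and $\omega_t$ when $\{s,t\}$ is wild.
If $D(y)$ contains a third element $r$, then $r$ commutes with the wild pair. So $\omega_s$ and $\omega_t$ lie in $O(r,s)\cap O(r,t)$, and comparison with $\tau_r(y)$ shows that there is no exception.

Suppose then that $D(y)=\{s,t\}$ is wild. We regauge at $z=ys$ by the element $h\in T$ with $\mu_s(h)=a$ and all other coordinates $1$.
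We have $D(z)=\{t\}$ by \ref{Descent}, and $h$ is trivial in $T_t$ because $\mu_s\notin O(t)$. So nothing changes in lengths less than $n$.
If $z<zr$, then $\tau_r(zr)$ is multiplied by
\[
n_r^{-1}h^{-1}n_r=h^{-1}\alpha_r^\vee(\alpha_r(h)),
\]
where $\alpha_r^\vee$ is viewed as a cocharacter. Here $\alpha_s(h)=a$, and $\alpha_r(h)=1$ for $r\neq s$. Hence $\omega_s(\tau_s(y))$ is multiplied by $a$, and no other $\omega$-coordinate changes anywhere.
We choose $a$ so that $\omega_s(\tau_s(y))=\omega_s(\tau_t(y))$, and we adjust $\omega_t$ in the same way at $yt$.

We do this for all such $y$ of length $n$. Since (C2) still holds, for every $y$ of length $n$ the $\tau_s(y)$ are now the images of a single element of $T$.
Regauging at $y$ by its inverse makes them trivial. In the whole induction each chamber is regauged only finitely often.

\step{Step 3. The imaginary roots.}
For a positive imaginary root $\beta$, let $d(\beta)$ be the least height in its orbit under the Weyl group of $\fg$. Then $d(s\beta)=d(\beta)$ and $d(\beta+\beta')\geq d(\beta)+d(\beta')$.
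The roots with $d(\beta)\geq n$ thus define subgroups $V^n_D\subseteq V_D$, and $V_D^n/V_D^{n+1}$ is the additive group $\prod\fg_\beta$, taken over the imaginary $\beta\in O(D)$ with $d(\beta)=n$.

Suppose that $v_s(y)\in V_s^n$ for all $y$ and $s\in D(y)$. On the components of $\Theta$ where $d=n$ we define a local system. Its fiber at $(w,\beta)$ is $\fg_\beta$.
For $s\in D(y)$, the transport along the edge from $(ys,s\beta)$ to $(y,\beta)$ is $\Ad(n_s)^{-1}$. The monodromy around each $2$-cell is trivial: for a tame pair by the braid relation,
and for a wild pair because $n_s$ and $n_t$ centralize $\fg_\beta$. We assign to the edge just described the $\beta$-coordinate $v_s(y)_\beta$.
Condition (C2), read modulo $V^{n+1}_{st}$, says that this is a $1$-cocycle. By \ref{Theta} there are $z(w,\beta)\in\fg_\beta$ with
\[
v_s(y)_\beta=\Ad(n_s)^{-1}z(ys,s\beta)-z(y,\beta).
\]
After regauging by $b(w)=\exp\sum_\beta z(w,\beta)$, all $v_s(y)$ lie in $V_s^{n+1}$.
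The $n$th correction involves only roots of height at least $n$. So the product of the corrections converges, and in the limit the connection is standard.
\qed
\end{Lem}

We turn to amalgamation. Dumbbells enter the argument only through the next lemma.

\begin{Lem}\label{Gluing}
Assume that there is no dumbbell, and let $D$ be spherical. For distinct $s,t\in D$ let $d_{st}=d_{ts}^{-1}\in B_{st}$ be given, such that $d_{rs}d_{st}=d_{rt}$ in $B_{rst}$ for distinct $r,s,t$.
Then there are $b_s\in B_s$ with $b_s^{-1}d_{st}b_t=1$ in $B_{st}$ for all $s\neq t$.

\proof
For a coordinate $o$, consider the flag complex $N_o=\{F\subseteq D\mid o\in O(F)\}$. Two of its vertices can fail to be joined only if they form a wild edge.
Suppose that this happens for two different wild edges $E,E'\subseteq D$. These are components of $D$. By \eqref{Missing}, $o$ is a root and $E\cup\supp o\cup E'$ is a dumbbell.
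So at most one edge is missing, and $H^1(N_o)=0$ with any abelian coefficients.

We list the coordinates, first the $\omega_k$ and $\mu_k$, and then the roots by increasing height. Suppose that all coordinates of all $d_{st}$ which precede $o$ are trivial.
In each group $B_F$ the elements with this property form a subgroup. If $o\in O(F)$, then $o$ is a homomorphism from this subgroup to $K^*$ or to $\fg_o$.
Hence the $o$-coordinates of the $d_{st}$ form a $1$-cocycle on $N_o$. We can make them trivial by replacing $d_{st}$ with $b_s^{-1}d_{st}b_t$, where the $b_s$ have no nontrivial coordinate other than $o$.
The products of these corrections converge to the required elements.
\qed
\end{Lem}

\begin{Lem}\label{Completion}
Assume that there is no dumbbell. Let $X_1,X_2$ be buildings of type $(W,S)$ with $K$-connections, both of cardinality less than $\kappa=|K|$.
Suppose that $X_0=X_1\cap X_2$ is a common subbuilding of type $(W,S)$ on which the connections agree, and that
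\begin{itemize}
\item[$(*)$] if $y_1\in X_1$ and $y_2\in X_2$ lie in the $s$-panels of a chamber $x\in X_0$ and $\gamma_s(x,y_1)B_s=\gamma_s(x,y_2)B_s$, then $y_1=y_2$.
\end{itemize}
Then $X_1$ and $X_2$ are subbuildings of a building $Z$ with a full $K$-connection which extends the given ones.

\proof
Fix $c\in X_0$. Put $Y=X_1\cup X_2$, and let $Y_w\subseteq Y$ be the set of chambers at Weyl distance $w$ from $c$.
For $y\in Y_w$ and $s\in D(w)$, let $y\cdot s\in Y_{ws}$ be the chamber nearest to $c$ in the $s$-panel of $y$, and put $g_s(y)=\gamma_s(y\cdot s,y)$.
We call $y\mapsto y\cdot s$ a \emph{descent}. Each of $X_0,X_1,X_2$ is closed under descents.

By induction on $\ell(w)$ we construct disjoint sets $Z_w\supseteq Y_w$, with $Z_1=\{c\}$. For $s\in D(w)$ we extend the maps $y\mapsto y\cdot s\in Z_{ws}$ and $y\mapsto g_s(y)\in P_s$ to $Z_w$.
The \emph{$s$-fiber} over $z\in Z_{ws}$ is $\{y\in Z_w\mid y\cdot s=z\}$. Together with $z$ it forms an $s$-panel, on which we define $\gamma_s$ by $\gamma_s(z,y)=g_s(y)$ and the identity in (C1).
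We maintain three conditions.
\begin{itemize}
\item[(Z1)] The map $y\mapsto g_s(y)B_s$ is a bijection from each $s$-fiber onto $(P_s/B_s)\setminus\{B_s\}$.
\item[(Z2)] For $y\in Z_w$ and distinct $s,t\in D(w)$, the two alternating sequences of $m(s,t)$ descents from $y$ end in the same chamber, and the products of $\gamma$ along these two galleries agree in $P_{st}$.
\end{itemize}
Reduced words for the same element differ by braid moves. So (Z2) implies that each $F$-residue of the part constructed so far has a unique lowest chamber $x$, to which all its chambers descend.
We denote the residue by $R_F(x)$. If $F$ is spherical, then (Z2) also shows that the product in $P_F$ along an ascending gallery from $x$ to $z$ depends only on $z$.
It follows that $\gamma_F(z,z')$ is well defined for all $z,z'\in R_F(x)$.
\begin{itemize}
\item[(Z3)] Let $F$ be spherical and let $x\in Z_v$ be lowest in its $F$-residue. Once $Z_{vw_F}$ has been constructed, $R_F(x)$ is a building of type $F$, and its chambers in $Z_{vu}$ have distance $u$ from $x$.
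\end{itemize}

Suppose that all elements shorter than $w\neq1$ have been treated. Put $D=D(w)$ and $w=vw_D$. We work separately over each $x\in Z_v$, and write $R$ for the part of $R_D(x)$ constructed so far.
Let $Y'$ be the set of chambers in $Y_w$ which descend to $x$.

\step{Step 1. The chambers.}
We construct a building $\Sigma$ of type $D$ containing $R\cup Y'$, such that $R$ is the set of chambers which are not opposite $x$, and such that the given descents are the descents towards $x$ in $\Sigma$.
To identify $R$ with this set, it suffices by induction on the distance from $x$ to give a map $R\to\Sigma$ which respects distances from $x$ and descents, and is bijective on fibers.

\emph{Case 1: $D$ is irreducible and tame.} Put $\Sigma=P_D/B_D$ and map $z\in R\cup Y'$ to $\gamma_D(x,z)B_D$. On $R$ this is bijective on fibers by (Z1).
Two chambers of $Y'$ with the same image have the same descent $y\cdot s$ and the same coset $g_s(y)B_s$, for any $s\in D$. They are equal by (C1) or $(*)$.

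\emph{Case 2: $D$ is a wild edge, with label $m$.} We view residues of type $D$ as bipartite graphs whose edges are the chambers. If $x\in X_i$, let $\Gamma_i$ be its $D$-residue in $X_i$.
Define $\Gamma$ to be the single edge $x$ if $x\notin Y$, to be $\Gamma_i$ if $x\in X_i\setminus X_0$, and to be $\Gamma_1\cup_{\Gamma_0}\Gamma_2$ if $x\in X_0$.
In the last case, a nontrivial path in $\Gamma_1$ or $\Gamma_2$ which meets $\Gamma_0$ exactly in its ends has length at least $m$, because $\Gamma_0$ has diameter $m$.
A cycle lying in neither $\Gamma_1$ nor $\Gamma_2$ contains two such paths. So $\Gamma$ always has girth at least $2m$.

By \ref{Facts}(iii) we embed $\Gamma$ in a generalized $m$-gon $\Sigma$ of valency $\kappa$. The $\Gamma_i$ are then isometrically embedded.
Both in $R$ and among the chambers of $\Sigma$ not opposite $x$, every chamber other than $x$ has exactly one descent in $D$, and every fiber has $\kappa$ elements.
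Since $|\Gamma|<\kappa$, the identity on $R\cap\Gamma$ extends fiber by fiber to the required identification.

\emph{Case 3: $D$ is reducible.} By (Z3), $R_F(x)$ is already a building for each component $F$ of $D$. Put $\Sigma=\prod_FR_F(x)$.
For $z\in R\cup Y'$, let $z_F\in R_F(x)$ be the result of descending as far as possible with letters from $D\setminus F$. We map $z$ to $(z_F)_F$.
Let $s\in F$ and $t\in D\setminus F$. A descent of type $t$ maps $s$-fibers in $R$ bijectively onto $s$-fibers, since the $\{s,t\}$-residue concerned is a generalized digon by (Z3).
So our map is bijective on the fibers of $R$. It is injective on $Y'\cap X_i$, because the $D$-residues of $X_i$ are products.
If chambers of $Y'\cap X_1$ and $Y'\cap X_2$ have the same components, then these components lie in $X_0$, and both chambers equal the chamber of $X_0$ with these components.

In all three cases we declare the chambers of $\Sigma$ opposite $x$ to be the part of $Z_w$ over $x$, with the descents of $\Sigma$. Then the first half of (Z2) holds.
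So does (Z3), since each newly completed residue is a residue of some $\Sigma$.

\step{Step 2. The cosets.}
For $y\in\Sigma$ opposite $x$ and $s\in D$ we choose the coset $g_s(y)B_s$. We require that it is the given one for $y\in Y'$, that (Z1) holds, and that for any representatives
\begin{equation}\label{Defect}
d_{st}:=g_s(y)^{-1}\,\gamma_{st}(y\cdot s,y\cdot t)\,g_t(y)\in B_{st}\qquad\text{for distinct }s,t\in D.
\end{equation}
Here $\gamma_{st}$ is computed in $R$. For wild pairs \eqref{Defect} is no condition, since then $P_{st}=B_{st}$.

In Case 1 we define the coset by $\gamma_D(x,y\cdot s)g_s(y)B_D=y$. The first two requirements are clear, and \eqref{Defect} holds because $P_{st}/B_{st}\to P_D/B_D$ is injective.

In Case 2 the given map is injective on the part of each fiber which lies in $Y'$, by (C1) and $(*)$. This part has fewer than $\kappa$ elements, and we extend the map to a bijection in any way.

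In Case 3 let $F$ be the component containing $s$. Put $F'=F$ if $F$ is tame and $F'=\{s\}$ if $F$ is wild, and put $D'=F'\cup(D\setminus F)$.
Let $Q\subseteq P_{D'}$ be the parabolic subgroup generated by $B_{D'}$ and the images of the $P_t$ with $t\in D\setminus F$.
Then $P_{D'}/Q$ is a building of type $F'$, in which $P_s/B_s$ is the $s$-panel of the chamber $Q$. Put $z=y\cdot s$. The element $q=\gamma_{D'}(z_F,z)$ lies in $Q$, so it permutes the other chambers of this panel.
We define the coset by $g_s(y)Q=q^{-1}g_s(y_F)Q$, that is, by
\begin{equation}\label{Parallel}
\gamma_{D'}(y_F,y\cdot s)\,g_s(y)\in Q .
\end{equation}
The map $y\mapsto y_F$ is a bijection between the $s$-fibers over $z$ and over $z_F$, so (Z1) holds. For $y\in Y'$ the given element satisfies \eqref{Parallel}, because a $(D\setminus F)$-gallery joins $y_F$ to $y$ in $X_1$ or $X_2$.

It remains to check \eqref{Defect} in Case 3 for a tame pair $\{s,t\}$. Then $t\in D'$, and $\gamma_{D'}(y_F,y\cdot t)g_t(y)\in Q$. For $t\in F$ this is \eqref{Parallel} for $t$, and for $t\notin F$ both factors lie in $Q$.
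Hence $d_{st}$ maps into $Q$. If $t\in F$, then $P_{st}/B_{st}$ injects into $P_{D'}/Q$ and we are done.
If $t\notin F$, then $P_{st}/B_{st}$ is a product of two projective lines, and we have shown that $d_{st}$ fixes the base point of the factor of type $s$. By symmetry it fixes that of the other factor as well.

\step{Step 3. The elements $g_s(y)$.}
The second half of (Z2) says that $d_{st}=1$. For $y\in Y'$ this holds for the given elements, by (C2). For $y\notin Y'$ we choose any representatives $g_s(y)$.
Since $\gamma_{rst}$ is well defined on the residues of $R$, we have $d_{rs}d_{st}=d_{rt}$ in $B_{rst}$. By \ref{Gluing} we may replace $g_s(y)$ by $g_s(y)b_s$ so that all $d_{st}$ become trivial.
This completes the induction.

\medskip
The chamber system $Z=\bigcup_wZ_w$ is connected. Its spherical residues of rank $2$ are generalized polygons by (Z3).
The other residues of rank $2$ are trees without leaves, because in such a residue every chamber except the lowest one has a unique descent. A gallery from $c$ whose type is a reduced word for $w$ ends in $Z_w$.
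By \ref{Facts}(i), $Z$ is a building. The inclusions of $X_1$ and $X_2$ preserve adjacency and are thus isometries. By (Z1) and (Z2), $\gamma$ is a full connection.
\qed
\end{Lem}

A \emph{model} is a building $X$ of type $(W,S)$, together with a field $K$ and a full $K$-connection $\gamma$.
An \emph{embedding} $(X,K,\gamma)\to(X',K',\gamma')$ consists of an isometry $f:X\to X'$, a field embedding $\sigma:K\to K'$ and a map $b:X\to B(K')$ such that
\[
\gamma'_s(f(x),f(y))=b(x)^{-1}\,\sigma(\gamma_s(x,y))\,b(y).
\]
Embeddings are composed in the obvious way. By extending $b$ trivially, regauging and renaming, we can replace the target of any embedding by an isomorphic model so that the embedding becomes an inclusion, with $b=1$.
Hence continuous well-ordered chains of models have direct limits, given by unions. Models exist, by \ref{Completion} applied to $X_1=X_2=W$ with the standard connection and an uncountable field.

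\begin{Lem}\label{Amalgam}
Assume that there is no dumbbell, and let $X_1,X_2$ be models.

(i) Given embeddings of models $f_i:X_0\to X_i$, for $i=1,2$, there are a model $Z$ and embeddings $h_i:X_i\to Z$ with $h_1f_1=h_2f_2$.

(ii) Given isometries $f_i:W\to X_i$, for $i=1,2$, there are a model $Z$ and embeddings $h_i:X_i\to Z$ such that $h_1f_1=h_2f_2$ on chambers.

\proof
Let $K_i$ be the field of $X_i$.

(i) We may assume that the $f_i$ are inclusions and that $X_1\cap X_2=X_0$. Since $K_0$ is algebraically closed, $K_1\otimes_{K_0}K_2$ is a domain.
We embed it in a field $K$ with $|K|>|X_1|,|X_2|$, and regard the connections as $K$-connections.
In $K$ we have $K_1\cap K_2=K_0$. So a point of $P_s/B_s$ which is rational over both $K_1$ and $K_2$ is rational over $K_0$.
As the connection of $X_0$ is full over $K_0$, this gives $(*)$, and \ref{Completion} applies.

(ii) By \ref{Apartments} we may assume that the $f_i$ are inclusions, that $X_1\cap X_2=W$, and that both connections are standard on $W$.
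Choose a field $K\supseteq K_1,K_2$ with $|K|>|X_1|,|X_2|$. Since $|X_i|\geq|K_i|$, it has infinite transcendence degree over $K_1K_2$. We obtain $(*)$ by twisting $X_2$ along $W$.

Let $A$ be the ring generated by the algebraic integers $2\cos(\pi/m(s,t))$. The $\omega_k$ and $\alpha_k$ form an $A$-basis of $\Lambda\otimes A$.
Put $\tilde a_{sk}=a_{sk}$ if $\{s,k\}$ is tame, and $\tilde a_{sk}=-2\cos(\pi/m(s,k))$ otherwise. The reflections
\[
\varrho(s)\omega_k=\omega_k-\delta_{sk}\alpha_s,\qquad\varrho(s)\alpha_k=\alpha_k-\tilde a_{sk}\alpha_s
\]
satisfy the Coxeter relations, because $\tilde a_{st}\tilde a_{ts}=4\cos^2(\pi/m(s,t))$ and both factors vanish if $m(s,t)=2$. So they define a representation $\varrho$ of $W$ on $\Lambda\otimes A$.
On $\Lambda_s$ the map $\varrho(s)$ agrees with $s$.

The group $\Lambda\otimes A$ is free abelian of finite rank. Let $\chi:\Lambda\otimes A\to K^*$ be a homomorphism which takes a $\mathbb Z$-basis to elements that are algebraically independent over $K_1K_2$.
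For $w\in W$ define $b(w)\in T$ by $\lambda\mapsto\chi(\varrho(w)\lambda)$. Then $b(ws)=n_s^{-1}b(w)n_s$ in $T_s$. Hence regauging $X_2$ by $b$, extended trivially, leaves the connection on $W$ unchanged.

Identify $P_s/B_s$ with $K\cup\{\infty\}$ in the usual way, so that $T_s$ acts through $\alpha_s$. Seen from $w\in W$, the chambers $w$ and $ws$ correspond to $\infty$ and $0$.
The other chambers of this panel correspond to $K_1^*$ in $X_1$, and to $\chi(\varrho(w)\alpha_s)^{-1}K_2^*$ in the regauged $X_2$.
These two sets are disjoint, since $\chi(\varrho(w)\alpha_s)\notin K_1K_2$. So $(*)$ holds and \ref{Completion} applies.
\qed
\end{Lem}

\noindent\emph{Proof of Theorem B.}
Assume (a). We construct a continuous increasing chain of models $X_\lambda$, indexed by the countable ordinals, with two properties.
\begin{itemize}
\item[(1)] For any embeddings $e,f:Y\to X_\lambda$ there is an embedding $h:X_\lambda\to X_{\lambda+1}$ with $he=f$.
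\item[(2)] For any isometries $e,f:W\to X_\lambda$ there is an embedding $h:X_\lambda\to X_{\lambda+1}$ with $he=f$ on chambers.
\end{itemize}
Up to isomorphism there is only a set of such pairs $(e,f)$. We obtain $X_{\lambda+1}$ by treating them one after the other. Each time we amalgamate $X_\lambda$ with the model constructed so far, using \ref{Amalgam}, and at limits we take unions.
The union $X$ of the $X_\lambda$ is a model. So it is a thick building, and by \eqref{Develop} its residues of tame type are split Kac--Moody buildings.

Let $e,f:W\to X$ be isometries. Since $W$ is countable, both map into some $X_\lambda$. Put $Y_0=X_\lambda$, let $e_0$ be the inclusion, and let $f_0$ be the embedding given by (2).
For all countable ordinals $\nu$ we construct a continuous chain of models $Y_\nu$, with compatible embeddings $e_\nu,f_\nu$ of $Y_\nu$ into some $X_\xi$. We may always enlarge $\xi$ so that $\xi\geq\nu$.

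If $\nu$ is even, then (1) gives $h:X_\xi\to X_{\xi+1}$ with $he_\nu=f_\nu$. We put $Y_{\nu+1}=X_\xi$, with $Y_\nu$ embedded through $e_\nu$, and we let $e_{\nu+1}$ be the inclusion and $f_{\nu+1}=h$.
If $\nu$ is odd, we do the same with the roles of $e_\nu$ and $f_\nu$ exchanged. At a countable limit ordinal we take the direct limit, which again maps into some $X_\xi$.
The partial isometries $f_\nu e_\nu^{-1}$ of $X$ extend one another, and their domains and images exhaust $X$. Their union is a type-preserving automorphism $g$ with $ge=f$.
Thus the automorphism group is transitive on the isometries $W\to X$. This is strong transitivity for the complete apartment system.

Now assume (b). Then every irreducible spherical set has at most two elements, and we discard the fields and connections altogether.
In the proof of \ref{Completion} we take any infinite cardinal $\kappa>|X_1|,|X_2|$. We replace (Z1) by the condition that all fibers have $\kappa$ elements, and keep only the first half of (Z2).
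Steps 2 and 3 disappear. In Step 1 we treat every irreducible $D$ of rank $2$ as in Case 2, and Case 3 is unchanged. For $D=\{s\}$ we let $\Sigma$ be any set of cardinality $\kappa$ containing $\{x\}\cup Y'$.
This shows that any two buildings of type $(W,S)$ can be amalgamated over a common subbuilding inside a thick building. The argument above now applies, with thick buildings and isometries in place of models and embeddings.
\qed

\medskip\noindent
\emph{Proof of Theorem A.}
A Tits system of type $(W,S)$ gives a thick building of this type, and a strongly transitive action on a thick building gives a Tits system \cite[Section 6.2.6]{AB}.
Residues of thick buildings are thick, and there is no thick building of type $H_3$ \cite{T1}. So the condition is necessary. It is sufficient by Theorem B.
\qed

\begin{Rem}
We do not know whether $H_3$ is the only obstruction for all Coxeter systems. The diagrams which Theorem B leaves open contain both a dumbbell and a subdiagram $A_3$ or $B_3$.
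An example of least rank is the string with labels $7,3,3,7$. Lemma \ref{Apartments} remains valid there. However, if $D$ consists of the two wild edges and $o$ is the simple root of the middle node,
then the complex $N_o$ in \ref{Gluing} is a cycle of length $4$, and our amalgamation argument breaks down.

Our buildings have infinite panels. By the theorem of Feit and Higman \cite{FH}, a thick building cannot be locally finite if some label lies outside $\{2,3,4,6,8,\infty\}$.
\end{Rem}

\end{document}
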